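\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mb}{mb}
\DeclareMathOperator{\vol}{vol}

\newcommand{\maintext}{Let $G$ be an unweighted interval graph on $n\ge2$
vertices, given by an interval representation, and let $0<\eps<1$. In
deterministic time $2^{O(\eps^{-1}\log(2/\eps))}\cdot n\log^5n$ one can find
both a set $S$ with $\cut_G(S)\ge(1-\eps)\mc(G)$ and a set $B$ of exactly
$\lfloor n/2\rfloor$ vertices with $\cut_G(B)\ge(1-\eps)\mb(G)$.}

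\title{A Simpler EPTAS for Max-Cut on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ahmadzadeh and Alimi recently proved that Max-Cut and Max-Bisection
on unweighted interval graphs can be approximated within $1-\eps$ in
deterministic time $2^{O(\eps^{-2}\log^3(2/\eps))}\cdot n^2$. We give a short,
self-contained proof of their theorem, which also lowers the running time to
$2^{O(\eps^{-1}\log(2/\eps))}\cdot n\log^5n$ when the intervals are given.

The algorithm regards the intervals as points in the plane, merges partial cuts
along a shifted quadtree, and keeps one best partial cut for each value of a
coarse signature. Unlike the earlier schemes, it does not round the intervals
to grids or reduce to a graph of bounded width. Its analysis consists of an
average over the shifts, a count of pairs of vertices, and an exchange argument.
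\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G=(V,E)$ and a set $S\subseteq V$, let $\cut_G(S)$ count the edges
between $S$ and $V\setminus S$. Max-Cut is the problem of maximizing this
number, and Max-Bisection is the same problem under the constraint
$|S|=\lfloor|V|/2\rfloor$. We denote the two optima by $\mc(G)$ and $\mb(G)$.
On arbitrary graphs, Goemans and Williamson~\cite{GW95} approximate Max-Cut
within a ratio of about $0.878$.

On interval graphs, Max-Cut is NP-hard by a theorem of Adhikary, Bose,
Mukherjee, and Roy~\cite{ABMR21}, and Ahn, DeHaan, Kim, and Lee~\cite{ADKL25}
showed that the Goemans--Williamson ratio can be slightly exceeded. Two
concurrent papers then obtained approximation schemes. DeHaan and
Lee~\cite{DL26} gave a randomized scheme that applies to all Boolean constraint
satisfaction problems of arity two on interval graphs. Ahmadzadeh and
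Alimi~\cite{AA26} gave a deterministic scheme for Max-Cut and Max-Bisection
that is \emph{efficient} (an EPTAS), meaning that the exponent of $n$ in its
running time is independent of the accuracy. The purpose of this paper is to
prove the latter result more simply.

\subsection{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
\maintext
\end{theorem}

The proof, in Sections~\ref{sec:structure} and~\ref{sec:algorithm}, uses no
outside result. Since $\log^5n=O(n)$, Theorem~\ref{thm:main} contains the main
theorem of Ahmadzadeh and Alimi~\cite[Theorem~1.1]{AA26}, in the same model of
computation; Table~\ref{tab:times} compares the bounds. We do not reprove their
other two theorems, on clique-width and on hardness for chordal graphs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Scheme & Type & Running time\\
\midrule
DeHaan and Lee~\cite{DL26} & randomized & $n^{\mathrm{poly}(1/\eps)}$\\
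Ahmadzadeh and Alimi~\cite{AA26} & deterministic &
  $2^{O(\eps^{-2}\log^3(2/\eps))}\cdot n^2$\\
Theorem~\ref{thm:main} & deterministic &
  $2^{O(\eps^{-1}\log(2/\eps))}\cdot n\log^5n$\\
\bottomrule
\end{tabular}
\caption{Approximation schemes for Max-Cut, given an interval representation.
The last two also cover Max-Bisection.}\label{tab:times}
\end{table}

\subsection{Why bounded width is not needed}\label{sec:approaches}

Both earlier proofs delete edges until the graph has bounded clique-width or
rank-width. This requires many vertices to have \emph{exactly} the same
neighbors across a cut, and much of the work goes into arranging that.
In~\cite{AA26}, each interval is rounded to a grid of its own and the lost
edges are bounded by a charging argument. The rounded intervals are then
anchored in a hierarchy, collected into groups of twins, and classified as own,
recent, or old at each cell. A dynamic program over restricted counts follows
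the groups through these three roles. In~\cite{DL26}, three rounds of edge
deletions and the removal of twins give bounded rank-width, and a separate
sampling algorithm handles the resulting graph.

We ask only that two partial cuts look \emph{approximately} the same from
outside. In an interval graph this can be certified by a few bits on any set of
vertices, because every neighborhood is the difference of two prefixes of
sorted lists. Rounding of intervals, anchors, groups, their three roles, and
restricted counts all become unnecessary. The algorithm performs one operation
at every node of a tree: combine the lists of the children, and discard
near-duplicates.

\subsection{Further related work}\label{sec:related}

Several ingredients come from earlier work. Both~\cite{AA26} and~\cite{DL26}
shift a dyadic hierarchy and give up edges of intervals that cross the boundary
of a much longer cell. This technique goes back to Hochbaum and
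Maass~\cite{HM85}, with multi-level forms in~\cite{Aro98,Cha03,EJS05}. Our
coordinates come from the classical ordering by left endpoints
(see~\cite{Ola91}) and are those of~\cite{DL26}. The last step, which turns a
nearly balanced cut into a bisection, is taken from~\cite{AA26}.

Keeping one partial solution out of many similar ones is the trimming method of
Ibarra and Kim~\cite{IK75}; see also Woeginger~\cite{Woe00}.
Lampis~\cite{Lam14} applied approximate dynamic programming to graph
decompositions, including for Max-Cut, and Roy and
Suppakitpaisarn~\cite{RS26} use a balanced version with stored witnesses on
unit interval graphs. Our count of signatures is the familiar lattice-path
covering of Lipschitz functions~\cite{KT59}. Measuring a sequence of partitions
by its non-uniform adjacencies is the idea behind twin-width~\cite{BKTW22}.
What we add is the bound of Lemma~\ref{lem:mixed} for the quadtree on pairs of
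endpoints, and the observation that this bound pays for all the trimming.

\subsection{Organization}

After an overview (Section~\ref{sec:overview}) and notation
(Section~\ref{sec:prelims}), we build the quadtree in
Section~\ref{sec:structure}. Section~\ref{sec:algorithm} contains the algorithm
and completes the proof of Theorem~\ref{thm:main}.

\section{Technical overview}\label{sec:overview}

Let $G$ have $m$ edges, and let $k$ be about $\eps^{-1}\log(2/\eps)$. Suppose
that we replace the part of a cut inside a vertex set $U$ by another subset of
$U$ of almost the same size. An outside vertex that is adjacent to all of $U$,
or to none of it, hardly notices. Call the other outside vertices \emph{mixed},
and let $\mu(U)$ be their number. If the two subsets also agree in $2k$
suitable bits, then each mixed vertex loses only $O(|U|/k)$ cut edges. So we
want a shallow tree of vertex sets in which $\sum_U|U|\,\mu(U)$ is much smaller
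than $km$.

We choose coordinates in which the lengths of the intervals sum to $m$, and use
the quadtree of Figure~\ref{fig:classes}. Its level with cells of length $D$
contributes at most $4D$ to the sum for each interval that crosses a cell
boundary. Under a random shift, an interval of length $d$ does so with
probability at most $\min\{1,d/D\}$. The levels with $D\le d$ therefore cost it
$O(d)$ together, and each higher level costs $O(d)$ in expectation. To stop
after $\log k$ higher levels, we collapse the interval to a point if it crosses
a boundary with $D>kd$, which has probability less than $1/k$. This deletes few
edges and leaves $\sum_U|U|\,\mu(U)=O(m\log k)$. The total loss is
$O(m\log k/k)=O(\eps m)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33,font=\small]
\fill[blue!12] (-0.5,4.6) rectangle (6.4,11.5);
\draw[blue!60!black,thick] (-0.5,4.6)--(6.4,4.6)--(6.4,11.5);
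\foreach \t in {-0.5,3.5,7.5,11.5} {
  \draw[gray] (\t,-0.5)--(\t,11.5);
  \draw[gray] (-0.5,\t)--(11.5,\t);
}
\draw[gray,dotted] (-0.5,-0.5)--(11.5,11.5);
\draw[very thick] (3.5,7.5) rectangle (7.5,11.5);
\foreach \x/\y in {0/2,1/9,2/5,3/7,4/4,5/6,6/10,7/11,8/9,9/11,10/10,11/11}
  {\fill (\x,\y) circle (0.17);}
\node at (4.5,10.5) {$U$};
\node at (4.4,6.7) {$w$};
\node at (5.5,-1.5) {left endpoint};
\node[rotate=90] at (-1.5,5.5) {right endpoint};
\end{tikzpicture}
\caption{One level of the quadtree. Each interval is a point, and the points in
a square form a class. The neighbors of $w$ are the other points in the shaded
quadrant, so $w$ is mixed on $U$.}\label{fig:classes}
\end{figure}

\section{Preliminaries}\label{sec:prelims}

The input is a family of $n\ge2$ closed intervals, and $G=(V,E)$ is its
intersection graph, with $m=|E|$. We write $N_G(v)$ for the neighborhood of
$v$, and $G[U]$ for the subgraph induced by $U$. All logarithms have base two.
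As in~\cite{AA26}, time is measured on a word RAM on which comparing two input
endpoints is a single step.

A \emph{bisection} is a set of $\lfloor n/2\rfloor$ vertices. It separates
$\lfloor n^2/4\rfloor\ge\frac12\binom n2$ pairs of vertices, so a random
bisection cuts at least $m/2$ edges on average. Thus
\begin{equation}\label{eq:half}
\mc(G)\ge\mb(G)\ge m/2 .
\end{equation}
Throughout, $k$ is a power of two, to be chosen in Section~\ref{sec:proof}.

\section{The collapsed graph and its quadtree}\label{sec:structure}

\subsection{Coordinates and the shift}\label{sec:shift}

Name the vertices $0,\dots,n-1$ in order of their left endpoints, breaking ties
arbitrarily. A vertex $u>v$ is adjacent to $v$ exactly when its interval starts
no later than that of $v$ ends. Hence the neighbors of $v$ that come after it
are $v+1,\dots,v+d_v$ for some $d_v\ge0$. The intervals $[v,v+d_v]$ therefore
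represent $G$, and
\[
\sum_{v}d_v=m .
\]
Sorting and binary search give all $d_v$ in time $O(n\log n)$.

Let $M$ be the least power of two with $M\ge n$. The \emph{scales} are
$1,2,4,\dots,2M$, and $D$ always denotes a scale. Given a \emph{shift}
$\theta\in\{0,\dots,M-1\}$, a \emph{$D$-cell} consists of the $D$ integers $x$
that share a value of $\lfloor(x+\theta)/D\rfloor$. For $D\ge2$, each $D$-cell
is the union of two $(D/2)$-cells, and one $2M$-cell contains all of
$0,\dots,n-1$. An interval is \emph{$D$-split} if its endpoints lie in
different $D$-cells. The \emph{cost} of the shift is
\[
\Phi=\sum_v\ \sum_{D\le2kd_v}D\cdot
\mathbf 1\bigl\{[v,v+d_v]\text{ is $D$-split}\bigr\}.
\]

\begin{lemma}\label{lem:shift}
A shift with $\Phi\le(\log k+3)m$ exists and can be found in time $O(n\log n)$.
\end{lemma}

\begin{proof}
No interval is $2M$-split. For $D\le M$, the interval $[v,v+d_v]$ is $D$-split
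exactly when $(v+\theta)\bmod D\ge D-d_v$, which holds for a fraction
$\min\{1,d_v/D\}$ of the shifts. So the average contribution of $v$ to $\Phi$
is at most
\[
\sum_{D\le d_v}D+\sum_{d_v<D\le2kd_v}d_v\ \le\ 2d_v+(\log k+1)d_v ,
\]
and the average of $\Phi$ is at most $(\log k+3)m$.

For a fixed $D\le M$, each vertex contributes on a cyclic range of residues
$\theta\bmod D$. Marking the ends of these ranges and taking prefix sums gives
the contribution of $D$ to every shift in time $O(n)$. We add up the scales and
take a cheapest shift.
\end{proof}

\subsection{Collapsing}\label{sec:collapse}

Fix this shift. Call $v$ \emph{collapsed} if $[v,v+d_v]$ is $D$-split for some
$D>kd_v$. Put $r_v=v$ if $v$ is collapsed and $r_v=v+d_v$ otherwise, and let
$H$ be the intersection graph of the intervals $I_v=[v,r_v]$. Let $c_D$ be the
number of vertices $v$ for which $I_v$ is $D$-split.

\begin{lemma}\label{lem:collapse}
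$H$ arises from $G$ by deleting at most $\Phi/k$ edges, and
$\sum_DDc_D\le\Phi$.
\end{lemma}

\begin{proof}
Vertices $v<u$ are adjacent in $H$ exactly when $u\le r_v$, so collapsing $v$
deletes just its $d_v$ edges to later vertices. If $v$ is collapsed, then
$d_v\ge1$, and since cells are nested, $[v,v+d_v]$ is split at the least scale
$D>kd_v$. This scale is at most $2kd_v$, so $v$ contributes more than $kd_v$ to
$\Phi$. This proves the first claim. If $I_v$ is $D$-split, then it is not a
point, so $v$ is not collapsed and $D\le kd_v$. The pair $(v,D)$ thus
contributes $D$ to $\Phi$, which proves the second.
\end{proof}

\subsection{Classes and mixed vertices}\label{sec:classes}

Let $\cP_D$ be the partition of $V$ in which two vertices are in the same
\emph{class} if their left endpoints $u,v$ share a $D$-cell and their right
endpoints $r_u,r_v$ share a $D$-cell. Then $\cP_1$ consists of singletons and
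$\cP_{2M}=\{V\}$. For $D\ge2$, each class of $\cP_D$ is the union of at most
four classes of $\cP_{D/2}$, its \emph{children}.

A vertex $w\notin U$ is \emph{mixed} on a set $U$ if, in $H$, it has both a
neighbor and a non-neighbor in $U$. Let $\mu(U)$ be the number of such
vertices.

\begin{lemma}\label{lem:mixed}
For every scale $D$, we have $\sum_{U\in\cP_D}|U|\,\mu(U)\le4Dc_D$.
\end{lemma}

\begin{proof}
The sum counts the ordered pairs $(u,w)$ such that $w$ is mixed on the class of
$u$. Call an ordered pair $(a,b)$ of vertices from different classes
\emph{close} if $a$ and $r_b$ share a $D$-cell. The vertices $u$ and $w$ are
adjacent exactly when $u\le r_w$ and $w\le r_u$. If they are in different
classes and neither $(u,w)$ nor $(w,u)$ is close, then both comparisons are
decided by the cells alone, so $w$ is not mixed on the class of $u$. Hence the
sum is at most twice the number of close pairs.

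Let $(a,b)$ be close. If $I_b$ is $D$-split, there are at most $c_D$ choices
for $b$ and then at most $D$ for $a$. Otherwise $a$, $b$, and $r_b$ share a
cell. As $a$ and $b$ are in different classes, $r_a$ lies outside this cell, so
$I_a$ is $D$-split. There are then at most $c_D$ choices for $a$ and at most
$D$ for $b$. In all, there are at most $2Dc_D$ close pairs.
\end{proof}

\subsection{Summary}

\begin{proposition}\label{prop:summary}
The intervals $I_v$ and the partitions $\cP_D$ can be computed in time
$O(n\log n)$. The graph $H$ is a spanning subgraph of $G$, and
\[
|E(G)\setminus E(H)|\le\frac{\log k+3}{k}\,m,
\qquad
\sum_D\sum_{U\in\cP_D}|U|\,\mu(U)\le4(\log k+3)\,m .
\]
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:shift}--\ref{lem:mixed}. Given the shift, testing for
split intervals and refining $\cP_D$ to $\cP_{D/2}$ take time $O(n)$ per scale.
\end{proof}

\section{The approximation scheme}\label{sec:algorithm}

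Let $\lambda=\log(2M)$ be the number of scales $D\ge2$, and put $q=k\lambda$.
For $U\subseteq V$, write $\vol(U)=\sum_{u\in U}|N_H(u)|$.

\subsection{Signatures}\label{sec:signatures}

Let $U$ be a class and $h=\lceil|U|/k\rceil$. List the vertices $u\in U$ in two
fixed orders: by increasing $u$, and by nondecreasing $r_u$. In each order,
\emph{mark} the prefixes whose lengths are multiples of $h$, including the
empty one. The \emph{signature} of a set $X\subseteq U$ consists of the numbers
\[
\left\lfloor\frac{q\,|X|}{|U|}\right\rfloor
\qquad\text{and}\qquad
\left\lfloor\frac{|X\cap P|}{h}\right\rfloor
\quad\text{for every marked prefix }P .
\]
Along either order, the numbers of the second kind start at $0$ and increase by
$0$ or $1$ in each of at most $k$ steps. A signature is therefore described by
an integer in $\{0,\dots,q\}$ and at most $2k$ bits, so there are at most
$K=4^k(q+1)$ signatures.

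\begin{lemma}\label{lem:signature}
If $X,Y\subseteq U$ have the same signature, then
$\bigl||X|-|Y|\bigr|\le|U|/q$ and
\begin{equation}\label{eq:error}
\sum_{w\notin U}\bigl||X\cap N_H(w)|-|Y\cap N_H(w)|\bigr|
\ \le\ \frac{4|U|\,\mu(U)}{k}+\frac{\vol(U)}{q}.
\end{equation}
\end{lemma}

\begin{proof}
The first entry of the signature gives the first claim. For a marked prefix
$P$, the numbers $|X\cap P|$ and $|Y\cap P|$ differ by at most $h-1$. Any
prefix is a marked prefix followed by at most $h-1$ vertices, so for any prefix
they differ by at most $2(h-1)\le2|U|/k$. For $w\notin U$,
\[
U\cap N_H(w)=\{u\in U:u\le r_w\}\setminus\{u\in U:r_u<w\}.
\]
The two sets on the right are prefixes of the two orders, and the first
contains the second. So every term of the sum is at most $4|U|/k$. We use this
bound for the $\mu(U)$ mixed vertices. At most $\vol(U)/|U|$ outside vertices
are adjacent to all of $U$, and each contributes
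$\bigl||X|-|Y|\bigr|\le|U|/q$. The remaining vertices contribute nothing.
\end{proof}

\subsection{The lists}\label{sec:lists}

For $D=1,2,4,\dots,2M$ and every $U\in\cP_D$, the algorithm computes a list
$\cL_D(U)$ of subsets of $U$. It starts from
$\cL_1(\{v\})=\{\emptyset,\{v\}\}$. For $D\ge2$ it takes two steps.
\begin{enumerate}
\item \emph{Merge.} Let $U_1,\dots,U_j$ be the children of $U$. Form all
\emph{candidates} $X=X_1\cup\dots\cup X_j$ with $X_i\in\cL_{D/2}(U_i)$.
\item \emph{Trim.} For each signature that occurs, put into $\cL_D(U)$ one
candidate $X$ that maximizes $\cut_{H[U]}(X)$ among the candidates with that
signature.
\end{enumerate}
Every list has at most $K$ members. Let $\cL=\cL_{2M}(V)$ be the final list.

\begin{lemma}\label{lem:exchange}
For every $S^*\subseteq V$ there is a set $S\in\cL$ with
\[
\bigl||S|-|S^*|\bigr|\le\frac nk
\qquad\text{and}\qquad
\cut_G(S)\ge\cut_G(S^*)-\frac{17\log k+53}{k}\,m .
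\]
\end{lemma}

\begin{proof}
Start with $S=S^*$. We modify $S$ scale by scale, so that after scale $D$ we
have $S\cap U\in\cL_D(U)$ for all $U\in\cP_D$. For $D=1$ this already holds.
For $D\ge2$, go through the classes $U\in\cP_D$ one at a time. They are
disjoint, so $X=S\cap U$ is unchanged since the previous scale and is therefore
a candidate. Replace $X$ by the member $Y$ of $\cL_D(U)$ with the same
signature. After the last scale, $S\in\cL$.

Consider the effect of one replacement on $\cut_H(S)$. Edges with no endpoint
in $U$ are unaffected. The number of cut edges inside $U$ does not decrease, by
the choice of $Y$. The number of cut edges between a vertex $w\notin U$ and $U$
changes by $\pm(|X\cap N_H(w)|-|Y\cap N_H(w)|)$, where the sign depends on the
side of $w$. So the loss is at most the right-hand side of~\eqref{eq:error},
and $|S|$ changes by at most $|U|/q$.

At each of the $\lambda$ scales $D\ge2$, the sizes $|U|$ sum to $n$ and the
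volumes $\vol(U)$ sum to at most $2m$. Hence $|S|$ changes by at most
$\lambda n/q=n/k$ in total, and by Proposition~\ref{prop:summary},
\[
\cut_H(S^*)-\cut_H(S)
\le\frac4k\cdot4(\log k+3)m+\frac{2\lambda m}{q}
=\frac{16\log k+50}{k}\,m .
\]
The same proposition gives $\cut_G(S)\ge\cut_H(S)$ and
$\cut_H(S^*)\ge\cut_G(S^*)-(\log k+3)m/k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:time}
The list $\cL$ can be computed in time $2^{O(k)}\cdot n\log^5n$.
\end{lemma}

\begin{proof}
For a class $U$, we first sort it in both orders. The neighbors of $u$ in
$H[U]$ that come after $u$ form a range of the first order, which we locate by
binary search. This takes time $O(|U|\log n)$ for the whole class. For each of
the at most $K^4$ candidates $X$, prefix sums along the two orders then give
the signature and $\cut_{H[U]}(X)$ in time $O(|U|)$. The best candidates are
kept in an array indexed by signatures. Summing over all classes and scales
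gives $O(\lambda n(K^4+\log n))$, where $\lambda=O(\log n)$ and
$K=2^{O(k)}\log n$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{mainagain}
\maintext
\end{mainagain}

\begin{proof}
Let $k$ be the least power of two with $(17\log k+57)/k\le\eps/2$, so that
$k=O(\eps^{-1}\log(2/\eps))$. By Lemma~\ref{lem:time}, we can compute $\cL$
within the stated time.

\emph{Max-Cut.} Return a set $S\in\cL$ that maximizes $\cut_G(S)$. Applying
Lemma~\ref{lem:exchange} to a maximum cut and using~\eqref{eq:half}, we get
$\cut_G(S)\ge\mc(G)-\eps m/2\ge(1-\eps)\mc(G)$.

\emph{Max-Bisection.} Turn each $S\in\cL$ into a bisection as follows. If
$t=\bigl||S|-\lfloor n/2\rfloor\bigr|$ is positive, then one side of the cut
has $t$ vertices too many. That side has more than $n/2$ vertices, so its
average degree in $G$ is at most $4m/n$. Move its $t$ vertices of least degree
to the other side, which loses at most $4mt/n$ cut edges. Return the best
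bisection $B$ obtained in this way. Lemma~\ref{lem:exchange}, applied to a
maximum bisection, provides a member of $\cL$ with $t\le n/k$, and so
\[
\cut_G(B)\ge\mb(G)-\frac{17\log k+53}{k}\,m-\frac{4m}{k}
\ge\mb(G)-\frac{\eps m}{2}\ge(1-\eps)\mb(G).
\]

From the numbers $d_v$, prefix sums give all degrees in $G$, and the value of
any one cut, in time $O(n)$. After sorting the vertices by degree, each of the
at most $K$ members of $\cL$ is thus handled in time $O(n)$, which is within
the stated bound.
\end{proof}

\section*{AI methodology}
The proofs and the text of this paper were produced by Claude, an AI system.
They have not been refereed or formally verified.

\end{document}
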